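\documentclass{amsart}
\usepackage{amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Badly approximable points with prescribed decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

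\begin{abstract}
Bugeaud asked for the Hausdorff dimension of the set of badly approximable points of $\R^d$ whose multiples have Lagrange constants decaying at the fastest possible rate. Broderick, Fishman, and Simmons settled the case $d=1$. We show that the dimension is full for every $d$, and for matrices, even if the trivial lower bound is required to be an equality for every rational multiple. More generally, we prescribe the Lagrange constants of all rational multiples at once. We determine exactly which lower bounds for these constants hold on a set of full dimension and, for matrices with at least two rows and two columns, exactly which families of constants occur on such a set.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $m,n\in\N$, put $D=m+n$, and give $\R^m$ and $\R^n$ arbitrary norms. Let $\cM$ be the space of real $m\times n$ matrices; points of $\R^d$ correspond to $(m,n)=(d,1)$. The \emph{Lagrange constant} of $x\in\cM$ is
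\[
L(x)=\liminf_{q\in\Z^n,\ q\to\infty}\|q\|^{n/m}\dist(xq,\Z^m),
\]
and $x$ is \emph{badly approximable} when $L(x)>0$. We always write a positive rational $r\in\Q_+$ as $i/j$ in lowest terms, and we set $H(r)=i^{n/m}j$. An approximation $(p,q)$ of $rx$ gives the approximation $(jp,iq)$ of $x$, so
\begin{equation}\label{trivial}
L(rx)\ge L(x)/H(r).
\end{equation}
Following \cite{BFS}, a badly approximable $x$ is \emph{decaying} if $L(ix)=O(i^{-n/m})$ for $i\in\N$. Bugeaud proved that $(\alpha,\dots,\alpha^d)$ is decaying when $\alpha$ is a real algebraic number of degree $d+1$, and he raised the following problem.

\begin{question}[{\cite[Problem 4.4]{Bugeaud}}]\label{question}
How large, in Hausdorff dimension, are the sets of decaying and of non-decaying badly approximable points of $\R^d$?
\end{question}

The non-decaying points have full dimension. This is due to Badziahin and Harrap \cite{BH} for $d=1$ and to Broderick, Fishman, and Simmons \cite{BFS} in general. For decaying points, \cite{BFS} treats $d=1$. It uses continued fractions to find a full dimension set of badly approximable numbers with $L(\frac ijx)\le\frac1{ij}$ for all $i/j$. Here we answer Question \ref{question} in all dimensions, as part of a study of the whole \emph{profile}
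\[
L_x:\Q_+\to[0,\infty),\qquad L_x(r)=L(rx).
\]

Prescribing the single value $L_x(1)$ is the problem of Hall's ray. For $d=1$ it was solved by Hall \cite{Hall}, and Moreira \cite{Moreira} showed that $\dim\{L=c\}\to1$ as $c\to0$. Cheung, Wang, and Zhang \cite{CWZ} recently found a Hall ray for $d=2$, and Wei and Yang \cite{WY} extended both statements to every $d$. For $d=1$, Tseng \cite{Tseng} obtained a simultaneous Hall ray for finitely many rational translates. Our results control infinitely many Lagrange constants simultaneously.

\subsection{Main results}
A subset of $\cM$ is \emph{thick} if its intersection with every nonempty open set has Hausdorff dimension $mn$. Our answer to Question \ref{question} comes with the best possible constant.

\begin{theorem}\label{fast}
The set of badly approximable $x\in\cM$ such that
\[
L\Big(\frac ij\,x\Big)=\frac{L(x)}{i^{n/m}j}\qquad\text{for all reduced }\frac ij\in\Q_+
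\]
is thick. In particular, the decaying badly approximable points of $\R^d$ form a set of dimension $d$.
\end{theorem}

Next we ask how slowly a profile can decay. Let $\widehat P$ be the closure in $\widehat\Z^D$ of the set of primitive vectors of $\Z^D$. It has Haar measure $1/\zeta(D)$, and we write $\langle F\rangle$ for the mean of a function $F$ over it. For $(p,q)\in\widehat P\subset\widehat\Z^m\times\widehat\Z^n$ and $w:\Q_+\to[0,\infty)$, put
\[
J_{i/j}(p,q)=\frac{\big(\gcd(i,q)\gcd(j,p)\big)^{D}}{i^mj^n},
\qquad
I(w)=\Big\langle\sup_{r\in\Q_+}w(r)^mJ_r\Big\rangle .
\]
Each $J_r$ has mean one (see \S\ref{lattices}), so $\sup_r w(r)^m\le I(w)\le\sum_r w(r)^m$.

\begin{theorem}\label{slow}
There exists $\sigma>0$ with the following property. For every $w:\Q_+\to[0,\infty)$, the set
\[
\{x\in\cM: L_x\ge cw\text{ for some }c>0\}
\]
is thick if $I(w)<\infty$, and has dimension at most $mn-\sigma$ if $I(w)=\infty$. In fact,
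\begin{equation}\label{exceptional}
\dim\{x\in\cM:I(L_x)=\infty\}\le mn-\sigma .
\end{equation}
\end{theorem}

For comparison, \cite{BFS} shows that if the rationals $r_k$ are distinct and $g(k)\to\infty$, then $\limsup g(k)L(r_kx)=\infty$ on a hyperplane winning subset of $\R^d$. We make no claim about winning, but Theorem \ref{slow} has the following consequences for dimension.
\begin{itemize}
\item Taking $w(r_k)=g(k)^{-1/2}$ on a sparse subsequence, and $w=0$ elsewhere, recovers the thickness of that set.
\item The hypothesis $g(k)\to\infty$ cannot be dropped: outside the set in \eqref{exceptional}, $L(rx)\to0$ as $H(r)\to\infty$. Indeed, $\langle J_{i/j}^{1/D}\rangle$ is at most $\zeta(D)(ij)^{-1/D}$ times the number of divisors of $ij$. So $J_r\to0$ in measure, and dominated convergence applies to $L(rx)^mJ_r$.
\item The points $x\in\R^d$ with $i^{1/d}L(ix)\to\infty$ do not form a set of full dimension. Indeed, almost every $q\in\widehat\Z$ has infinitely many prime divisors $\ell$, and $J_\ell(p,q)=\ell$ for each of them. Along the powers of a fixed integer the dimension is full \cite{BFS}.
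\end{itemize}

Theorem \ref{fast} is a special case of our main construction. By \eqref{trivial}, a profile which dominates $w$ also dominates
\[
\overline w(r)=\sup_{r'\in\Q_+}\frac{w(r')}{H(r/r')}.
\]
We show that this lower bound is attained at all $r$ simultaneously.

\begin{theorem}\label{exact}
Let $w:\Q_+\to[0,\infty)$ be not identically zero. Suppose that either
\begin{itemize}
\item[(a)] $\sum_rw(r)^s<\infty$ for some $0<s<m$, or
\item[(b)] $m,n\ge2$ and $I(w)<\infty$.
\end{itemize}
Then for every $\eta>0$ and all sufficiently small $c>0$, the set
\[
\{x\in\cM:L(rx)=c\,\overline w(r)\text{ for all }r\in\Q_+\}
\]
meets every nonempty open set in a set of dimension at least $mn-\eta$.
\end{theorem}

Theorem \ref{fast} follows by taking $w$ to be the indicator function of $\{1\}$. No exponent $s>m$ is admissible in (a). To see this, note that along a sufficiently sparse sequence $(r_k)$ there are disjoint sets each carrying half the integral of the corresponding $J_{r_k}$, so that $w(r_k)=k^{-1/m}$ gives $I(w)=\infty$. In case (b), Theorems \ref{slow} and \ref{exact} combine into a complete classification.

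\begin{corollary}\label{classification}
Let $m,n\ge2$ and $f:\Q_+\to(0,\infty)$. The set of matrices whose profile is a positive multiple of $f$ has full dimension if and only if $f=\overline f$ and $I(f)<\infty$.
\end{corollary}

For numbers this classification is false, so some stronger hypothesis such as (a) is needed.

\begin{proposition}\label{counterexample}
Let $m=n=1$. There exists $f=\overline f>0$ with $I(f)<\infty$ such that for no $x\in\R$ is the sequence $L(ix)/f(i)$, $i\in\N$, bounded away from both $0$ and $\infty$.
\end{proposition}

Two points remain open. We do not know whether Corollary \ref{classification} holds when exactly one of $m,n$ equals $1$, nor whether $s=m$ is admissible in (a) when $\min(m,n)=1$.

The proofs take place on congruence covers of the space of lattices, with estimates uniform in the level. The use of mixing to build Cantor sets of bounded orbits goes back to Kleinbock and Margulis \cite{KM}. On a fixed homogeneous space, Einsiedler, Kleinbock, and Rao \cite{EKR} made such orbits approach prescribed points, up to a small error in the centralizer of the flow. We also need to remove that error, and to keep the orbit near an exactly specified compact set.

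\section{Lattices}\label{lattices}

Let $G=\SL_D(\R)$, let $\Gamma(N)$ be the principal congruence subgroup of level $N$, and let $\mu$ be the invariant probability measure on $X_N=G/\Gamma(N)$. Constants implied by $\lesssim$, $\asymp$, and $O(\cdot)$ depend only on $m$, $n$, and the norms. For $v=(v',v'')\in\R^m\times\R^n$ let $|v|=\max(\|v'\|,\|v''\|)$. Set
\[
g_t=\begin{bmatrix}e^{nt/D}I_m&0\\0&e^{-mt/D}I_n\end{bmatrix},\qquad
u_x^+=\begin{bmatrix}I_m&x\\0&I_n\end{bmatrix},\qquad
u_x^-=\begin{bmatrix}I_m&0\\x^T&I_n\end{bmatrix},
\]
so that $g_{\pm t}u_x^\pm g_{\mp t}=u^\pm_{e^tx}$.

Let $B_\rho$ be the open ball of radius $\rho$ about the identity for a right-invariant Riemannian metric on $G$. Thus $B_\rho^{-1}=B_\rho$ and $B_\rho B_{\rho'}=B_{\rho+\rho'}$. We scale the metric so that
\[
|hv-v|\le|v|/10\quad\text{and}\quad hB_\rho h^{-1}\subset B_{2\rho}\qquad(h\in B_{100}).
\]
Fix a cube $E=[-\iota,\iota]^{mn}\subset\cM$ with $u_x^\pm\in B_1$ for $x\in2E$. Fix also identity neighborhoods $P^+,P^-\subset B_1$ in the block lower and block upper triangular subgroups respectively, with $g_{\pm t}P^\pm g_{\mp t}\subset P^\pm$ for $t\ge0$. The maps $(p,x)\mapsto pu_x^\pm$ are local coordinates on $G$ in which Haar measure is a product.

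From now on $z$ denotes a primitive vector of $\Z^D$. A \emph{threshold of level $N$} is a positive even function $F$ on $\widehat P$ which depends only on the residue modulo $N$. The set
\[
K(F)=\{g\Gamma(N):|gz|^D\ge F(z)\text{ for all }z\}
\]
is compact by Mahler's criterion, and $B_{100}K(2^DF)\subset K(F)$. When we use the threshold $J_{i/j}$ on $X_N$, it is understood that $ij$ divides $N$.

The lattice $\Lambda_r=j\Z^m\times i\Z^n$ has covolume $H(r)^m$. The least $k\in\N$ with $kz\in\Lambda_r$ satisfies $k^D=H(r)^m/J_r(z)$. Counting the primitive vectors of $\Lambda_r$ in a large ball therefore gives $\langle J_r\rangle=1$. The map
\[
\pi_r:X_N\to X_1,\qquad g\Gamma(N)\mapsto H(r)^{-m/D}g\Lambda_r,
\]
is $G$-equivariant, and the $D$th power of the length of a shortest nonzero vector of $\pi_r(g\Gamma(N))$ is $\min_z|gz|^D/J_r(z)$. Since $\pi_r(u_x^+\Gamma(N))=g_{-\log r}u^+_{rx}\Z^D$, Dani's correspondence \cite{Dani} takes the form
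\begin{equation}\label{dani}
L(rx)^m=\liminf_{t\to\infty}\ \min_z\frac{|g_tu_x^+z|^D}{J_r(z)}.
\end{equation}

For a function $\phi$ we write $(g\phi)(y)=\phi(gy)$ and $(S_\rho\phi)(y)=\fint_{B_\rho}\phi(hy)\,dh$. An \emph{averaging operator} is any operator $\phi\mapsto\int h\phi\,d\psi(h)$ with $\psi$ an absolutely continuous probability measure on the group. We use the uniform decay of matrix coefficients in the following form.

\begin{theorem}[{\cite[\S V.3]{HT}, \cite[\S2.4]{KM}, \cite{Selberg}}]\label{mixing}\leavevmode
\begin{itemize}
\item[(i)] For fixed averaging operators $S',S''$ of $G$, the norm of $S'gS''$ on the space $L^2_0(X_N)$ of functions of mean zero tends to $0$ as $g\to\infty$, uniformly in $N$.
\item[(ii)] Embed $\SL_2(\R)$ as a corner of $\SL_k(\R)$, $k\ge3$. For fixed averaging operators $S',S''$ of $\SL_2(\R)$, the norm of $S'gS''$ tends to $0$ as $g\to\infty$ in $\SL_2(\R)$, uniformly over the unitary representations of $\SL_k(\R)$ with no nonzero invariant vector.
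\end{itemize}
\end{theorem}

These estimates are usually stated for smooth vectors; approximating the densities in $L^1$ by smooth ones gives the version above. The uniformity in (i) comes from property (T) if $D\ge3$, and from Selberg's $3/16$ theorem if $D=2$.

Fix a primitive vector $z_0$. For $v\ne0$, the set $\{g\Gamma(N):gz_0=v\}$ is an orbit of $\Stab(v)\cong\SL_{D-1}(\R)\ltimes\R^{D-1}$. It carries an invariant probability measure $\nu_v$, and $h_*\nu_v=\nu_{hv}$. Points of this orbit will always be represented by matrices $g$ with $gz_0=v$. The next lemma is a variant of the mean value formulas of Siegel \cite{Siegel} and Rogers \cite{Rogers}.

\begin{lemma}\label{moments}
Let $F$ be a threshold of level $N$.
\begin{itemize}
\item[(i)] Suppose that $D\ge3$, or that $F$ is a multiple of some $J_r$. Then the $\nu_v$-expected number of $z\ne\pm z_0$ with $|gz|^D<F(z)$ is $O(\langle F\rangle)$.
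\item[(ii)] In all cases, $\min(1,\langle F\rangle)\lesssim\mu(X_N\setminus K(F))\lesssim\langle F\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $D\ge3$. For each residue class $\mathcal C\subset\Z^D$ modulo $N$, consider the expectation of the counting measure of $g(\mathcal C\setminus\R z_0)$. These $N^D$ measures add up to Lebesgue measure: average first over the unipotent radical of $\Stab(v)$, and then apply Siegel's formula in dimension $D-1$. Each of them is invariant under $\Stab(v)$, which is transitive on $\R^D\setminus\R v$, so each is a multiple of Lebesgue measure. Fatou's lemma, applied to large balls, shows that each multiplier is at least $N^{-D}$. Hence each equals $N^{-D}$, and the claim follows.

Let $D=2$ and $F=WJ_r$. We must count points of the unimodular lattice $\pi_r(g\Gamma(N))$ which lie off $\R v$ and in a disc of radius $\rho\asymp\sqrt W$. They lie on lines parallel to $v$, with some fixed spacing $\ell$ on each line and distance $1/\ell$ between lines. At most $2\rho\ell$ lines other than $\R v$ meet the disc. The points of each are translated uniformly under $\nu_v$, so each line contributes at most $2\rho/\ell$.

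(ii) Let $\phi(g\Gamma(N))$ count the $z$ with $|gz|^D<F(z)$. The right action of $\SL_D(\Z)$ on $X_N$ preserves $\mu$ and is transitive on primitive residue classes. So Siegel's formula gives $\int\phi\,d\mu\asymp\langle F\rangle$, which proves the upper bound. By the Cauchy--Schwarz inequality, the lower bound follows from
\begin{equation}\label{second}
\int\phi^2\,d\mu\lesssim\langle F\rangle+\langle F\rangle^2 .
\end{equation}
Unfolding expresses the measure $\phi\,d\mu$ as a mixture of the measures $\nu_v$, for various $z_0$ and $v$. If $D\ge3$, then $\int\phi\,d\nu_v\le2+O(\langle F\rangle)$ by (i), and \eqref{second} follows.

If $D=2$, use instead $\phi=\frac12\sum_z\chi(\|gz\|_2^2/F(z))$. Here $\chi:(0,\infty)\to[0,1]$ is a fixed nonzero smooth function whose support is compact and so close to $0$ that $\phi$ vanishes on $K(F)$. Again $\int\phi\,d\mu\asymp\langle F\rangle$. On $\Gamma(N)\backslash\mathbb H$, the function $\phi$ is a sum of incomplete Eisenstein series $E_{\mathfrak a}(\cdot\,|\psi_{\mathfrak a})$, one for each cusp, with $0\le\psi_{\mathfrak a}\le1$. For congruence groups the residual spectrum consists of the constants, and the scattering matrix is unitary on the critical line \cite[Chapters 6, 7, 11]{Iwaniec}. Hence the vector of inner products of $\phi$ with the series $E_{\mathfrak b}(\cdot,\frac12+it)$ has norm at most $\|\widehat\psi(t)\|_2+\|\widehat\psi(-t)\|_2$, where $\widehat\psi_{\mathfrak a}(t)=\int\psi_{\mathfrak a}(y)y^{-3/2+it}dy$. Parseval's identity gives, with respect to hyperbolic area,
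\[
\Big\|\phi-\int\phi\,d\mu\Big\|^2\lesssim\sum_{\mathfrak a}\int\psi_{\mathfrak a}^2\,\frac{dy}{y^2}\le\sum_{\mathfrak a}\int\psi_{\mathfrak a}\,\frac{dy}{y^2}=\int\phi\,d(\mathrm{area}).
\]
Dividing by the total area gives \eqref{second}.
\end{proof}

Orbits which avoid an open set lose dimension; see Kleinbock and Mirzadeh \cite{KMi}. We need a loss which does not depend on the level.

\begin{lemma}\label{drop}
For each $0<\delta<1$ there exists $\sigma(\delta)>0$ such that for all $N$, all $y\in X_N$, and all Borel sets $A\subset X_N$ with $\mu(A)\ge\delta$,
\[
\dim\{x\in\cM:g_{\pm t}u_x^\pm y\notin B_\delta A\text{ for all large }t\}\le mn-\sigma(\delta).
\]
\end{lemma}

\begin{proof}
The two signs are symmetric. By countable stability, after changing $y$, it is enough to treat the set $U$ of $x\in E$ with $g_tu_x^+y\notin B_\delta A$ for all $t\ge0$. For $T>0$ let
\[
Y=\{y':g_ty'\notin B_{\delta/2}A\text{ for }0\le t\le T\}.
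\]
The function $T^{-1}\int_0^Tg_tS_{\delta/2}1_A\,dt$ vanishes on $Y$ and has mean at least $\delta$. By Theorem \ref{mixing}(i), its variance tends to $0$ as $T\to\infty$, uniformly in $N$ and $A$. Hence so does $\mu(Y)$. Also $S_1g_TS_1$ converges in norm, uniformly in $N$, to the projection onto the constants. It follows that the operator $\phi\mapsto1_Y\,g_TS_1g_TS_1(1_Y\phi)$ has norm at most $\epsilon(T)$ on $L^2(X_N)$, where $\epsilon(T)\to0$ and $\epsilon(T)$ is independent of $N$ and $A$.

Let $\Omega\subset G^{2l+1}$ be the set of sequences $(h_0,\dots,h_{2l})$ such that
\[
h_0\in B_2,\qquad h_{k+1}\in B_1g_Th_k,\qquad h_ky\in Y\quad\text{for all }k.
\]
Iterating the operator $l$ times gives $\vol(\Omega)\le C(y,N)\vol(B_1)^{2l}\epsilon(T)^l$.

The set $O=\{b:g_tbg_{-t}\in B_{\delta/2}\text{ for }0\le t\le T\}$ has volume at least $c(\delta)e^{-mnT}$. For $x\in U$, the product $\prod_{k=0}^{2l}Og_{kT}u_x^+$ is contained in $\Omega$. The last factor shows that two such products are disjoint if the corresponding points are $Ce^{-2lT}$-separated, for a suitable constant $C$. Fix $T=T(\delta)$ with $\vol(B_1)^2\epsilon(T)\le c(\delta)^2/e$. Then a $Ce^{-2lT}$-separated subset of $U$ has at most $C'e^{-l}e^{2lmnT}$ points, with $C'$ independent of $l$. Thus $\dim U\le mn-1/(2T)$.
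\end{proof}

\section{Refuges}

Let $\theta\in(0,1/2)$ be a constant depending only on $m$, $n$, and the norms; its value is given in \eqref{theta}. Let $R$ be a large parameter and put $a=g_{\log R}$. Implied constants do not depend on $R$.

\begin{definition}
A \emph{$\pm$-refuge} is a compact set $\cR^\pm\subset X_N$ with $\mu(\cR^\pm)>1/2$ such that for each $y\in B_{10}\cR^\pm$, the proportion of $\omega\in E$ with $a^{\pm1}u_\omega^\pm y\notin\cR^\pm$ is at most $\theta$. Given such a set, we write
\[
\cA_\rho^\pm=\{y:a^{\pm k}y\in B_\rho\cR^\pm\text{ for all }k\ge1\}.
\]
\end{definition}

For $y\in B_{10}\cR^\pm$, a volume comparison gives $b=\lceil\frac12(R/5)^{mn}\rceil$ \emph{digits} $\omega\in E$ which are $5\iota/R$-separated in the sup norm and satisfy $a^{\pm1}u^\pm_\omega y\in\cR^\pm$. Repeating this at each new point produces a Cantor set of matrices $x=\sum_{k\ge0}R^{-k}\omega_k$, and we obtain
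\begin{equation}\label{cantor}
\dim\{x\in\tfrac54E:u_x^\pm y\in\cA_1^\pm\}\ge d_R:=\frac{\log b}{\log R}\qquad(y\in B_{10}\cR^\pm).
\end{equation}
Note that $d_R\to mn$ as $R\to\infty$.

For $x,\xi\in2R^{-1}E$, let $h(x,\xi)\in G$ be the positive multiple of $\left[\begin{smallmatrix}I_m&x\\ \xi^T&I_n\end{smallmatrix}\right]$ with determinant one. For large $R$, block factorization gives
\begin{equation}\label{bracket}
h(x,\xi)\in P^+u_x^+\cap P^-u_\xi^- .
\end{equation}
Given refuges of both signs, there is a point $y$ with $a^{\pm1}y\in\cR^\pm$, because both have measure greater than $1/2$. By \eqref{cantor} there are $x,\xi\in2R^{-1}E$ with $u_x^+y\in\cA_1^+$ and $u_\xi^-y\in\cA_1^-$. Then
\begin{equation}\label{ystar}
y_*=h(x,\xi)y\in\cA_2^+\cap\cA_2^- .
\end{equation}

Choose $\rho_R$ with $g_tB_{12}\subset B_{\rho_R}$ for $|t|\le\log R$. Then choose $M=M(R)$ so that
\begin{equation}\label{slack}
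B_{\rho_R+20}K(MF)\subset K(F)\quad\text{for every threshold }F.
\end{equation}
Given refuges $\cR^\pm\subset K(MF)$, a \emph{target} is a point whose entire $(g_t)$-orbit lies in $K(F)$ and meets both $\cA_2^+$ and $\cA_2^-$. For example, $y_*$ is a target. The main result of this section is the following.

\begin{proposition}\label{construction}
Let $R$ be sufficiently large. Let $F_1\le F_2\le\cdots$ be thresholds of levels $N_1\mid N_2\mid\cdots$. For each $k$, let $\cR_k^\pm\subset K(MF_k)$ be refuges in $X_{N_k}$, and let $y_k$ be a corresponding target. Then every nonempty open subset of $\cM$ contains a set of dimension at least $d_R$ whose points $x$ satisfy:
\begin{itemize}
\item[(i)] $\liminf_{t\to\infty}\min_z|g_tu_x^+z|^D/F_k(z)\ge1$ for every $k$;
\item[(ii)] there are times $t_k\to\infty$ with $g_{t_k}u_x^+\Gamma(N_k)\in B_{2/k}y_k$ for $k\ge2$.
\end{itemize}
\end{proposition}

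The plan is to follow a refuge for a long time, in order to accumulate dimension, and then to make a detour through the next target. Lemma \ref{drop} will provide the detour up to a small error in the group $Z=\SL_m(\R)\times\SL_n(\R)$, which commutes with $g_t$. We cancel this error by inserting loops. The following lemma, a form of the Solovay--Kitaev argument \cite{DN}, makes that possible.

\begin{lemma}\label{SK}
There exists $0<\delta_0<1/2$ such that if $\Sigma\subset Z$ and $Z\cap B_3\subset B_{\delta_0}\Sigma$, then every element of $Z\cap B_1$ is a limit of products $c_1\cdots c_k$ of elements of $\Sigma$ whose partial products $c_1\cdots c_l$ all lie in $B_{10}$.
\end{lemma}

\begin{proof}
We first allow inverses. Let $\cW_\rho$ be the set of products of elements of $(\Sigma\cap B_2)^{\pm1}$ with partial products in $B_\rho$. If $c,c'\in\cW_\rho$ and $c\in B_\eta$, then $c^{-1},cc'\in\cW_{\rho+\eta}$. We claim that for small $\epsilon$,
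\[
Z\cap B_1\subset B_\epsilon\cW_\rho\quad\Longrightarrow\quad Z\cap B_1\subset B_{O(\epsilon^{3/2})}\cW_{\rho+O(\epsilon^{1/2})}.
\]
Write a given element as $c'c$ with $c'\in Z\cap B_\epsilon$ and $c\in\cW_\rho$. The Lie algebra of $Z$ has a basis consisting of brackets. So $c'$ is within $O(\epsilon^{3/2})$ of a product of $\dim Z$ commutators of elements of $Z\cap B_{O(\epsilon^{1/2})}$. Replace each of these elements by an element of $\cW_\rho$ within distance $\epsilon$. This changes each commutator by $O(\epsilon^{3/2})$, and the claim follows. Iterating from $(\epsilon,\rho)=(\delta_0,2)$, with $\delta_0$ small, gives $Z\cap B_1\subset\overline{\cW_3}$.

It remains to approximate $c^{-1}$, for $c\in\Sigma\cap B_2$, by products of elements of $\Sigma$ with partial products in $B_6$. Let $p_0$ be the identity. Given $p_k\in Z\cap B_1$, choose $s_k\in\Sigma\cap B_{\delta_0}(p_kc)^{-1}$ and put $p_{k+1}=p_kcs_k\in B_{2\delta_0}\subset B_1$. By compactness, $p_k^{-1}p_l$ is arbitrarily close to the identity for suitable $k<l$. The products $s_kcs_{k+1}\cdots cs_{l-1}=c^{-1}p_k^{-1}p_l$ are as required.
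\end{proof}

For $\cY\subset X_N$, write \emph{$y\to y'$ in $\cY$} if for every $\eta>0$ there is an orbit segment $(g_ty_1)_{0\le t\le T}$ in $B_\eta\cY$ which starts in $B_\eta y$ and ends in $B_\eta y'$. This relation is closed in $y'$, and for $c\in Z$ it implies $cy\to cy'$ in $c\cY$. The segment may be taken to start at a point $u_x^+y$ with $x$ small, since small block lower triangular matrices stay small under forward conjugation.

The relation is also transitive. Indeed, suppose that a second segment starts at $pu_x^+g_Ty_1$ with $p$ and $x$ small. Then the orbit of $u^+_{e^{-T}x}y_1$ closely follows the first segment and afterwards the second. In particular, it passes close to the intermediate point.

\begin{lemma}\label{connect}
Let $R$ be sufficiently large, and let $\cR^\pm\subset K(MF)$ be refuges. Then $y\to y'$ in $K(F)$ for all $y\in\cA_{10}^+$ and $y'\in\cA_{10}^-$.
\end{lemma}

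\begin{proof}
Let $\cY=B_{\rho_R+2}(\cR^+\cup\cR^-)$. We first show that for all such $y,y'$,
\begin{equation}\label{rough}
y\to cy'\text{ in }\cY\quad\text{for some }c\in Z\cap B_{\delta_0}.
\end{equation}
Choose $s_0\in(0,1)$ with $g_s\in B_1$ for $|s|\le s_0$. Choose $\delta<1/2$ so that each element of $B_{2\delta}$ can be written as $(cu^-_{\xi'})^{-1}g_su^+_{x'}$ with $c\in Z\cap B_{\delta_0/2}$, $x',\xi'\in E$, and $|s|\le s_0$. We require $R$ to satisfy $d_R>mn-\sigma(\delta)$.

Fix $k\ge1$. By \eqref{cantor} applied to $a^ky$, the set $U$ of $x\in2R^{-k}E$ with $u_x^+y\in\cA_{11}^+$ has dimension at least $d_R$. The forward orbits of these points lie in $B_{\rho_R}\cR^+$. Put $Y^+=\{g_tu_x^+y:x\in U,\ t\ge k\}$. Lemma \ref{drop}, applied to $A=X_N\setminus B_\delta Y^+$, shows that $\mu(B_\delta Y^+)>1/2$. The same is true of the set $Y^-$ obtained from $y'$ in backward time, so $B_\delta Y^+$ meets $B_\delta Y^-$. Hence there are $t,t'\ge k$ and $x,\xi\in2R^{-k}E$, as in the definitions of $Y^\pm$, with
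\[
g_su^+_{x'}g_tu_x^+y=c\,u^-_{\xi'}g_{-t'}u^-_\xi y'.
\]
The orbit through this point runs from $u^+_{x+e^{-t}x'}y$ to $cu^-_{\xi+e^{-t'}\xi'}y'$ inside $\cY$. Letting $k\to\infty$ along a subsequence on which $c$ converges proves \eqref{rough}.

Let $y_*$ be as in \eqref{ystar}, and let $\Sigma=\{c\in Z:y_*\to cy_*\text{ in }\cY\}$. For $c\in Z\cap B_3$ we have $cy_*\in\cA_{10}^-$, so \eqref{rough} gives $Z\cap B_3\subset B_{\delta_0}\Sigma$. Applying Lemma \ref{SK} and forming the chains $y_*\to c_1y_*\to c_1c_2y_*\to\cdots$, we find that $y_*\to cy_*$ in $B_{10}\cY$ for every $c\in Z\cap B_1$.

Finally, \eqref{rough} gives $c,c'\in Z\cap B_{\delta_0}$ with $y\to cy_*$ and $y_*\to c'y'$ in $\cY$. Therefore $y\to cy_*\to c'^{-1}y_*\to y'$ in $B_{11}\cY$, and $B_{11}\cY\subset K(F)$ by \eqref{slack}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construction}]
We begin with the detours. We claim that for each $k\ge2$ there exists $T_k$ with the following property. For every $y\in X_{N_k}$ lying over $\cR^+_{k-1}$, there are $\omega\in\frac32E$ and $T\in[\log R,T_k]$ such that
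\begin{itemize}
\item $g_Tu_\omega^+y\in B_{10}\cR_k^+$;
\item for each $\omega'\in\omega+2e^{-T}E$, the segment $(g_tu^+_{\omega'}y)_{0\le t\le T}$ lies in $B_{2/k}K(F_{k-1})$ and meets $B_{2/k}y_k$.
\end{itemize}
For fixed $\omega$ and $T$ these conditions are open in $y$. By compactness it is therefore enough to treat a single $y$, with no upper bound on $T$.

Choose $y^-\in\cA_2^-$ in the past of $y_k$ and $y^+\in\cA_2^+$ in its future. The preimage of $\cR^+_{k-1}$ in $X_{N_k}$ is a $+$-refuge, and both it and $\cR_k^-$ lie in $K(MF_{k-1})$. So by \eqref{cantor} and Lemma \ref{connect}, for some $x\in\frac54E$,
\[
u_x^+y\to y^-\to y_k\to y^+\quad\text{in }K(F_{k-1}).
\]
Choose $l\ge1$ with $u^+_{x'}\in B_{1/k}$ for $x'\in2R^{-l}E$. We obtain $\omega\in\frac32E$ and a segment $(g_tu_\omega^+y)_{0\le t\le T'}$ which lies in $B_{1/k}K(F_{k-1})$ and meets $B_{1/k}y_k$. We may take its endpoint so close to $y^+$ that the first $l$ images of the endpoint under $a$ lie in $B_3\cR_k^+$. Put $T=T'+l\log R$. Up to time $T'$, replacing $\omega$ by $\omega'$ moves the segment by elements of $B_{1/k}$. From time $T'$ to time $T$, the new segment lies in $B_{\rho_R}\cR_k^+\subset K(F_{k-1})$. This proves the claim.

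We now build a tree whose nodes are pairs $(x,t)$. To such a node we attach the cube $x+2e^{-t}E$ and the points $g_tu_x^+\Gamma(N_k)$. By Lemma \ref{drop}, we can choose a root whose cube lies in the given open set and whose point lies in $B_{10}\cR_1^+$.

Stage $k$ consists of $n_k\ge k(T_2+\dots+T_{k+1})$ branchings followed by one detour. In a branching, $(x,t)$ has the $b$ children $(x+e^{-t}\omega,t+\log R)$, where $\omega$ runs over the digits of its point with respect to $\cR_k^+$. In the detour, it has the single child $(x+e^{-t}\omega,t+T)$ given by the claim with index $k+1$. The cubes are nested, and sibling cubes are separated by at least a quarter of their side length. A node reached after $l$ branchings has $t=(1+o(1))l\log R$, uniformly. Giving such a node mass $b^{-l}$, we see from the mass distribution principle that the limit set has dimension at least $d_R$.

Let $x$ be in the limit set. During the branchings of stage $k$, its orbit lies in $B_{\rho_R}\cR_k^+\subset K(F_k)$. During the detours it is controlled by the claim. Since the $F_k$ increase, (i) and (ii) follow.
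\end{proof}

We will obtain refuges as sublevel sets, in the spirit of the height functions of Eskin, Margulis, and Mozes \cite{EMM}. Write $S=S_{12}$ and $Q_\pm=Sa^{\pm1}S$. For $k\ge2$ the density defining $S^k$ is continuous and positive on $B_{12k}$. Hence for $\phi\ge0$,
\begin{equation}\label{harnack}
S\phi(hy)\lesssim S^2\phi(y)\quad(h\in B_1),\qquad S\phi(hy)\lesssim S^3\phi(y)\quad(h\in B_{12}).
\end{equation}

\begin{lemma}\label{criterion}
There exists $\theta_1\in(0,1)$, independent of $R$ and $N$, with the following property. Let $\Phi=S\phi$, where $\phi\ge0$ is a bounded Borel function. Suppose that $\int\Phi\,d\mu<1/2$, that $\Phi>1$ outside $K(F)$, and that $Q_\pm\Phi\le\theta_1$ on $\{\Phi\le1\}$. Then $\{\Phi\le1\}$ is a $\pm$-refuge contained in $K(F)$.
\end{lemma}

\begin{proof}
The set is compact because $\Phi$ is continuous, and its measure exceeds $1/2$. Let $\Phi(y)\le1$ and $h\in B_{10}$. By \eqref{harnack},
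\[
\Phi(a^{\pm1}u_\omega^\pm hy)\lesssim S^2\phi(a^{\pm1}pu_\omega^\pm hy)\qquad(p\in P^\pm).
\]
When $p\in P^\pm$ and $\omega\in E$ are chosen uniformly, $pu_\omega^\pm h$ has a bounded density supported in $B_{12}$. So the mean over $\omega$ of the left side is $O(Q_\pm\Phi(y))=O(\theta_1)$. For small $\theta_1$, Markov's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{slow}}

We first show that a threshold of small mean leaves room for refuges.

\begin{lemma}\label{exist}
If $R$ is sufficiently large and $\langle F\rangle$ is sufficiently small, independently of the level, then $K(F)$ contains refuges of both signs.
\end{lemma}

\begin{proof}
Define an increasing sequence of open sets by
\[
A_0=B_{12}(X_N\setminus K(F)),\qquad A_{k+1}=A_0\cup B_{12}\{Q_\pm S1_{A_k}>\theta_1/2\}.
\]
Let $A=\bigcup_kA_k$ and $\Phi=2S1_A$. If $y\notin K(F)$ or $Q_\pm\Phi(y)>\theta_1$, then $B_{12}y\subset A$, and so $\Phi(y)=2$. By Lemma \ref{criterion}, it is enough to prove that $\mu(A)\le1/10$.

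By \eqref{harnack}, there is a constant $\beta\in(0,1/10)$, independent of $R$, such that
\begin{equation}\label{recursion}
A_{k+1}\subset A_0\cup\{S^3a^{\pm1}S^21_{A_k}>2\beta\}.
\end{equation}
Since $A_0$ is disjoint from $K(2^DF)$, Lemma \ref{moments}(ii) gives $\mu(A_0)\le\beta/2$ when $\langle F\rangle$ is small. By Theorem \ref{mixing}(i), the operator in \eqref{recursion} has norm at most $\beta/2$ on $L_0^2(X_N)$ when $R$ is large. If $\mu(A_k)\le\beta$, then Chebyshev's inequality gives $\mu(A_{k+1})\le\beta/2+\beta/4$. Thus $\mu(A)\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
Suppose that $I(w)<\infty$; we may assume $w\not\equiv0$. Exhaust the support of $w$ by nonempty finite sets $\cS_1\subset\cS_2\subset\cdots$, and put
\begin{equation}\label{Fk}
F_k=\max_{r\in\cS_k}\,(cw(r))^mJ_r .
\end{equation}
Fix a large $R$. Since $\langle MF_k\rangle\le Mc^mI(w)$, for small $c$ Lemma \ref{exist} provides refuges in every $K(MF_k)$. Apply Proposition \ref{construction} with the targets \eqref{ystar}. By \eqref{dani}, the resulting matrices satisfy $L_x\ge cw$. Letting $R\to\infty$ proves thickness.

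It remains to prove \eqref{exceptional}, which implies the assertion for $I(w)=\infty$. If $I(L_x)=\infty$, there are finitely many rationals $0<W_r<L(rx)^m$ such that $F=\max_rW_rJ_r$ has mean at least $2^D$. Let $N$ be a level of $F$. By \eqref{dani}, $g_tu_x^+\Gamma(N)\in K(F)$ for all large $t$. The set $K(F)$ is disjoint from $B_1A$, where $A=X_N\setminus K(2^{-D}F)$. By Lemma \ref{moments}(ii), $\mu(A)\ge\delta$ for a constant $\delta\in(0,1)$ independent of $F$. There are countably many possibilities for $F$, so Lemma \ref{drop} gives \eqref{exceptional} with $\sigma=\sigma(\delta)$.
\end{proof}

\section{Proof of Theorem \ref{exact}}

To turn lower bounds into equalities, we need targets in which a given integer vector has a given length.

\begin{proposition}\label{targets}
Let $w$ satisfy (a) or (b), and let $F_k$ be given by \eqref{Fk}. If $R$ is sufficiently large and $c$ is sufficiently small in terms of $R$ and $w$, then the following holds for all $k$ and all levels $N$. For every primitive $z_0$ and every $\tau\ge F_k(z_0)$, there are refuges $\cR^\pm\subset K(MF_k)$ and a target $g\Gamma(N)$ with $|gz_0|^D=\tau$.
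\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{exact}]
Let $r_k=i_k/j_k$ run through $\Q_+$, taking each value infinitely often. Choose levels $N_1\mid N_2\mid\cdots$ for the $F_k$ with $i_kj_k\mid N_k$. Put
\[
z_k=(j_k\mathbf e_1,i_k\mathbf e_1),\qquad\tau_k=\big(c\,\overline w(r_k)H(r_k)\big)^m .
\]
For $r=i/j$, the numerator and denominator of $r_k/r=i_kj/(j_ki)$ have greatest common divisor $\gcd(i,i_k)\gcd(j,j_k)$. It follows that
\[
J_r(z_k)=\big(H(r_k)/H(r_k/r)\big)^m ,
\]
and hence $\tau_k\ge F_k(z_k)$. Apply Proposition \ref{construction} to the refuges and targets which Proposition \ref{targets} provides for $(z_k,\tau_k)$, and let $x$ be one of the resulting matrices.

By (i) and \eqref{dani} we have $L_x\ge cw$, so $L_x\ge c\overline w$ by \eqref{trivial}. By (ii), there are primitive vectors $z_k'\equiv z_k\pmod{N_k}$ with
\[
\frac{|g_{t_k}u_x^+z_k'|^D}{J_{r_k}(z_k')}=(1+o(1))\frac{\tau_k}{H(r_k)^m}=(1+o(1))\big(c\,\overline w(r_k)\big)^m .
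\]
Thus $L_x\le c\overline w$ by \eqref{dani}. It only remains to choose $R$ with $d_R\ge mn-\eta$.
\end{proof}

To prove Proposition \ref{targets}, we choose a random lattice in which $z_0$ has the required size. We then perturb its future and its past into the refuges, in such a way that the effects of the two perturbations on $z_0$ cancel. For the first step we need refuges which are large for the measures $\nu_v$. Given $F$ and $z_0$, let
\[
V^\pm=\{v:\pm(\|v'\|-\|v''\|)\ge0,\ |v|^D\ge2^DF(z_0)\}.
\]
Elements of $B_{40}$ move a vector by at most a tenth of its length, so for large $R$,
\begin{equation}\label{cone}
B_{40}\,a^{\pm1}B_{40}V^\pm\subset V^\pm .
\end{equation}

\begin{lemma}\label{conditional}
Fix $0<\alpha<1$. Let $R$ be sufficiently large and $\epsilon$ sufficiently small in terms of $\alpha$. Suppose that either
\begin{itemize}
\item[(a)] $F=\max_{r\in\cS}W_rJ_r$ with $\cS$ finite, $W_r>0$, and $\sum_rW_r^\alpha\le\epsilon$, or
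\item[(b)] $m,n\ge2$ and $\langle F\rangle\le\epsilon$.
\end{itemize}
Then there are refuges $\cR^\pm\subset K(F)$ with $\nu_v(\cR^\pm)>3/4$ for all $v\in a^{\pm1}V^\pm$.
\end{lemma}

\begin{proof}
We treat the sign $+$ and omit it from the notation.

(a) We follow each $r$ for about $\log(1/W_r)$ steps, as in the method of Peres and Schlag \cite{PS}. Let $\phi_r$ be the indicator function of $X_N\setminus K(2^DW_rJ_r)$. By Lemma \ref{moments}, its integral is $O(W_r)$ with respect to $\mu$, and also with respect to $\nu_v$ for each $v\in V$.

Suppose that the nonzero vectors of $\Lambda\in X_1$ have length at least $W^{1/D}$, where $W<1$. An element of $B_{24}$ preserving $\Lambda$ is determined by its action on a reduced basis, so the number of such elements is polynomially bounded in $1/W$. Hence $|S\phi(\Lambda)|\lesssim W^{-\kappa}\|\phi\|_{L^2(X_1)}$ for a constant $\kappa>0$. Put
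\[
\gamma=2/\theta_1,\qquad\lambda=\gamma^{-(\kappa+1)/(1-\alpha)},\qquad k_r=1+\Big\lceil\frac{(\kappa+1)\log W_r}{\log\lambda}\Big\rceil ,
\]
so that $\gamma^{k_r}\lesssim W_r^{\alpha-1}$. For large $R$, the norm of $Q$ on $L_0^2(X_1)$ is at most $\lambda$. Since $\phi_r$ factors through $\pi_r$, it follows that
\begin{equation}\label{local}
Q^{k_r}S\phi_r\lesssim W_r+W_r^{-\kappa}\lambda^{k_r-1}\lesssim W_r\quad\text{on }K(W_rJ_r).
\end{equation}
Now define
\[
\Phi=2\sum_{r\in\cS}\ \sum_{0\le k<k_r}\gamma^kQ^kS\phi_r .
\]
The terms with $k=0$ show that $\Phi\ge2$ outside $K(F)$. On $\{\Phi\le1\}$, we may therefore use \eqref{local} to get
\[
Q\Phi\le\gamma^{-1}\Phi+2\sum_r\gamma^{k_r-1}Q^{k_r}S\phi_r\le\theta_1/2+O(\epsilon).
\]
Also $\int\Phi\,d\mu\lesssim\sum_r\gamma^{k_r}W_r\lesssim\epsilon$. For $v\in aV$, \eqref{cone} shows that $\int Q^kS\phi_r\,d\nu_v$ is an average of integrals $\int\phi_r\,d\nu_{v_1}$ with $v_1\in V$. So $\int\Phi\,d\nu_v\lesssim\epsilon$ as well. By Lemma \ref{criterion}, we may take $\cR=\{\Phi\le1\}$.

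(b) We use the refuge constructed in Lemma \ref{exist}. It is enough to show that $\nu_v(A)\le1/10$ for all $v\in V$, since then $\int\Phi\,d\nu_v\le1/5$ for $v\in aV$.

As $m,n\ge2$, for each $v\ne0$ we can choose, measurably in $v$, a Euclidean unit vector of $\R^m$ orthogonal to $v'$ and one of $\R^n$ orthogonal to $v''$. Let $\jmath_v:\SL_2(\R)\to G$ be the standard action on the plane with this basis, extended trivially to the orthogonal complement. Its image is a corner of $\SL(v^\perp)\cong\SL_{D-1}(\R)$, and $D-1\ge3$. By Mautner's phenomenon, an $\SL(v^\perp)$-invariant vector of $L^2(\nu_v)$ is invariant under all of $\Stab(v)$, and is therefore constant. So Theorem \ref{mixing}(ii) applies to $L_0^2(\nu_v)$. Moreover,
\begin{equation}\label{split}
a=a_v\,\jmath_v\big(\diag(R^{1/2},R^{-1/2})\big),
\end{equation}
where $a_v$ commutes with the image of $\jmath_v$ and $a_vv=av$.

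Choose an identity neighborhood $O\subset\SL_2(\R)$ with $\jmath_v(O)\subset B_1$ for all $v$. Fix $v\in V$ and set
\[
T_{h,h'}\phi(y)=\fint_O\fint_O\phi\big(h'\jmath_{hv}(s')\,a\,\jmath_{hv}(s)hy\big)\,ds\,ds',\qquad
T=\fint_{B_{37}}\fint_{B_{25}}T_{h,h'}\,dh'\,dh .
\]
For fixed $s$, the bijection $h\mapsto\jmath_{hv}(s)h$ translates each fiber of the map $h\mapsto hv$, so it preserves Haar measure. The image of $B_{37}$ under it contains $B_{36}$. Similarly $B_{25}\jmath_{hv}(s')\supset B_{24}$. Thus $S^3aS^2\phi\lesssim T\phi$ for $\phi\ge0$, and \eqref{recursion} gives
\[
A_{k+1}\subset A_0\cup\{T1_{A_k}>2\beta'\}
\]
for a constant $\beta'\in(0,1/10)$ independent of $R$ and $v$.

By Lemma \ref{moments}(i), we have $\nu_{v_1}(A_0)\le\beta'/2$ for all $v_1\in V$ if $\epsilon$ is small. Suppose that $\nu_{v_1}(A_k)\le\beta'$ for all $v_1\in V$. By \eqref{split} and \eqref{cone}, the $\nu_v$-mean of $T_{h,h'}1_{A_k}$ is $\nu_{h'ahv}(A_k)\le\beta'$. By \eqref{split} and Theorem \ref{mixing}(ii), its standard deviation is at most $\frac12\beta'\sqrt{\beta'}$ when $R$ is large. Both bounds pass to the average $T1_{A_k}$, and Chebyshev's inequality gives $\nu_v(A_{k+1})\le\beta'/2+\beta'/4$. By induction, $\nu_v(A)\le\beta'$ for all $v\in V$.
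\end{proof}

The cancellation step is an analogue of Hall's theorem on sums of Cantor sets \cite{Hall}. Put $\Delta(v)=\|v'\|^m\|v''\|^n$, so that $\min_t|g_tv|^D=\Delta(v)$ whenever $\Delta(v)>0$. Let $v_0=(\mathbf e_1/\|\mathbf e_1\|,\mathbf e_1/\|\mathbf e_1\|)$ and
\begin{align*}
\Psi(x,\xi)&=\log\Delta(h(x,\xi)v_0)\\
&=m\log\|v_0'+xv_0''\|+n\log\|v_0''+\xi^Tv_0'\|-\log\det(I_n-\xi^Tx).
\end{align*}
There exists $C_0\ge1$ such that, near the origin, $\Psi$ is $C_0$-Lipschitz for the sup norm and has difference quotients at least $1/C_0$ in each of the variables $x_{11}$ and $\xi_{11}$. Indeed, the last term has derivative zero at the origin, while the convex function $t\mapsto\|t\mathbf e_1+\mathbf u\|$ has slope at least $\|\mathbf e_1\|-2\|\mathbf u\|/t$ at $t>0$. The constant $C_0$ depends only on $m$, $n$, and the norms, and we take
\begin{equation}\label{theta}
\theta=\tfrac14C_0^{-2mn-2}.
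\end{equation}

\begin{proof}[Proof of Proposition \ref{targets}]
Write $F=F_k$ and $v=\tau^{1/D}v_0$. For small $c$, Lemma \ref{conditional} applies to $MF$ (with $\alpha=s/m$ in case (a)) and gives refuges $\cR^\pm$. Choose $l_0\ge1$ with $R^{l_0-1}\ge2^DM$. Then $a^{\pm(l_0-1)}v$ lies in the set $V^\pm$ associated with $MF$, so $\nu_v(a^{\mp l_0}\cR^\pm)>3/4$.

Choose $M'=M'(R)$ such that $|g_thv_1|^D\ge|v_1|^D/M'$ for all $v_1\in\R^D$, $h\in B_2$, and $|t|\le l_0\log R$. By Lemma \ref{moments}(i), applied in case (a) to each $r$ separately, the condition
\begin{equation}\label{others}
|g_0z|^D\ge M'F(z)\quad\text{for all }z\ne\pm z_0
\end{equation}
holds with $\nu_v$-probability greater than $1/2$ when $c$ is small. So there is a point $y=g_0\Gamma(N)$ which satisfies $g_0z_0=v$, \eqref{others}, and $a^{\pm l_0}y\in\cR^\pm$.

Starting from $x_{l_0}=\xi_{l_0}=0$, we construct
\[
x_{l+1}=x_l+R^{-l}\omega,\qquad\xi_{l+1}=\xi_l+R^{-l}\omega'\qquad(\omega,\omega'\in E)
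\]
so that for all $l\ge l_0$,
\[
\Psi(x_l,\xi_l)=0,\qquad a^lu^+_{x_l}y\in\cR^+,\qquad a^{-l}u^-_{\xi_l}y\in\cR^- .
\]
At each step the last two conditions forbid a proportion at most $\theta$ of the values of $\omega$, and likewise of $\omega'$. By Fubini's theorem, we can fix all entries other than $\omega_{11}$ and $\omega'_{11}$ in the interval $[-\iota C_0^{-2},\iota C_0^{-2}]$ so that the forbidden values of each of these two entries have measure at most $2\iota\theta C_0^{2mn-2}$. For each $\omega_{11}$ in the same interval, there is a unique $\omega'_{11}\in[-\iota,\iota]$ with $\Psi(x_{l+1},\xi_{l+1})=0$. This correspondence is $C_0^2$-bi-Lipschitz. Hence the values of $\omega_{11}$ for which one of the two entries is forbidden have measure at most
\[
(1+C_0^2)\,2\iota\theta C_0^{2mn-2}<2\iota C_0^{-2},
\]
and the construction can continue.

Let $(x,\xi)$ be the limit, and put $y'=h(x,\xi)y$. By \eqref{bracket}, $a^{\pm l}y'\in B_2\cR^\pm$ for $l\ge l_0$. So the orbit of $y'$ meets $\cA_2^+$ and $\cA_2^-$, and by \eqref{slack} it lies in $K(F)$ for $|t|\ge l_0\log R$. At the remaining times, the vectors $z\ne\pm z_0$ satisfy the inequality defining $K(F)$ because of \eqref{others}. Finally, $\Psi(x,\xi)=0$ gives
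\[
\min_t|g_th(x,\xi)g_0z_0|^D=\tau\ge F(z_0).
\]
The point of the orbit at which this minimum is attained is the required target.
\end{proof}

\section{Proof of Proposition \ref{counterexample}}

Let $m=n=1$; we may assume that both norms are the absolute value. Dirichlet's theorem imposes a relation on profiles which does not follow from \eqref{trivial}.

\begin{lemma}\label{dirichlet}
Let $x$ be badly approximable, let $U>1/L(x)$ be an integer, and put $N=(U!)^2$. If $L(Nx)<U/(2N)$, then $L(jx)\le2/U$ for some $j\in\{1,\dots,U\}$.
\end{lemma}

\begin{proof}
There are infinitely many $(p,q)$ with $q\in N\N$ and $q|qx-p|<U/2$. Write $(p,q)=\ell(p_0,q_0)$ with $(p_0,q_0)$ primitive and $\ell\in\N$, and put $\delta=q_0x-p_0$. As $q\to\infty$ we have $q_0\to\infty$, so eventually $q_0|\delta|>1/U$. Then $\ell<U$, and hence $U!$ divides $q_0$.

Complete $(p_0,q_0)$ to a basis of $\Z^2$ by $(p_1,q_1)$. Dirichlet's theorem gives $1\le j\le U$ and $k\in\Z$ such that $(p',q')=j(p_1,q_1)+k(p_0,q_0)$ satisfies $|q'x-p'|\le|\delta|/U$. Since
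\[
j=|q'\delta-q_0(q'x-p')|\quad\text{and}\quad q_0|q'x-p'|<1/2,
\]
we have $1/2\le|q'\delta|\le2j$. Thus $|q'|\to\infty$ and $|q'/j|\,|(q'/j)jx-p'|\le2/U$. Here $q'/j$ is an integer, because $j$ divides $q_0$. Some value of $j$ occurs infinitely often, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counterexample}]
For $j\in\N$ we have $J_j(p,q)\le\gcd(j,q)$. So $\max_{j\le U}J_j(p,q)$ is at most the largest divisor of $q$ not exceeding $U$. By a theorem of Erd\H os \cite{Erdos}, the density of the integers with a divisor in $(y,2y]$ tends to $0$ as $y\to\infty$. Consequently $\langle\max_{j\le U}J_j\rangle=o(U)$.

Let $w_k$ be $k/U_k$ times the indicator function of $\{1,\dots,U_k\}$, and put $N_k=(U_k!)^2$. We choose the integers $U_k$ to grow so fast that $I(w_k)\le2^{-k}$ and $U_{k+1}\ge(k+1)N_k$. Let $w=\sup_kw_k$ and $f=\overline w$. Then $f=\overline f$, because $H$ is submultiplicative. Multiplying or dividing $r$ by a prime $\ell$ changes $J_r(p,q)$ by a factor $\ell^{\pm1}$. Hence $J_r\le H(r/r')J_{r'}$, and so $I(f)=I(w)\le1$. Moreover,
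\[
f(j)\ge k/U_k\quad(1\le j\le U_k),\qquad f(N_k)\le k/N_k .
\]
For the second inequality, note that $w_l$ contributes at most $l/N_k$ to $f(N_k)$ if $l\le k$, and at most $l/U_l\le1/N_k$ if $l>k$.

Suppose that $f(i)/C\le L(ix)\le Cf(i)$ for all $i\in\N$. For large $k$, Lemma \ref{dirichlet} applies with $U=U_k$ and gives $k/(CU_k)\le2/U_k$. This is false for $k>2C$.
\end{proof}

\end{document}
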